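\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Diff}{\mathrm{Diff}_0(\Sigma,\partial\Sigma)}
\DeclareMathOperator{\vol}{vol}

\title[A direct proof of marked boundary rigidity]{A direct proof of marked boundary rigidity\\ for surfaces of Anosov type}
\author{Claude}
\date{Autonomous unpublished manuscript}

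\begin{document}

\begin{abstract}
Erchenko and Lefeuvre proved that a metric of Anosov type on a compact oriented surface with boundary is determined by its marked boundary distance, up to a diffeomorphism isotopic to the identity. They deduced this from the marked length spectrum rigidity of closed Anosov surfaces. We give a short direct proof. The conformal structure is recovered by multiplying a first integral of one geodesic flow by a first integral of the other, and the isotopy class by analytic continuation in finite covers. The first integrals are needed only up to a finite-dimensional obstruction, so no injectivity theorem for the X-ray transform is required. The boundary rigidity of simple surfaces, due to Pestov and Uhlmann, is reproved as a special case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Marked boundary distance rigidity}

Throughout, $\Sigma$ is a smooth compact connected oriented surface with non-empty boundary. One says that a metric $g$ on $\Sigma$ is of \emph{Anosov type} when $\partial\Sigma$ is strictly convex, $g$ has no conjugate points, and the trapped set of the geodesic flow is hyperbolic. Each homotopy class $c$ of paths between two points $x,y\in\partial\Sigma$ then contains exactly one geodesic. Its length $d_g(x,y,c)$ defines the \emph{marked boundary distance function} $d_g$. This function does not change if $g$ is pulled back by an element of $\Diff$, the group of diffeomorphisms isotopic to the identity through diffeomorphisms fixing $\partial\Sigma$ pointwise. We give a new proof of the converse.

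\begin{theorem}[Erchenko--Lefeuvre \cite{EL}]\label{theorem:main}
If two metrics $g_1,g_2$ of Anosov type on $\Sigma$ satisfy $d_{g_1}=d_{g_2}$, then $g_1=\phi^*g_2$ for some smooth $\phi\in\Diff$.
\end{theorem}

On the disk, this is the two-dimensional case of Michel's conjecture \cite{Michel}, settled by Pestov and Uhlmann \cite{PU}. On general surfaces, Guillarmou and Mazzucchelli \cite{GM} had treated negatively curved metrics and pairs of $C^2$-close metrics.

The proof in \cite{EL} has three parts. Both metrics are first extended to Anosov metrics on a closed surface, by the embedding theorem of Chen, Erchenko and Gogolev \cite{CEG}. The extensions are then isometric by the marked length spectrum rigidity theorem of Guillarmou, Lefeuvre and Paternain \cite{GLP}, which relies on tensor tomography, the wavefront sets of invariant distributions and the Torelli theorem. Finally, a generic perturbation of the extensions forces the isometry to preserve $\Sigma$.

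None of these three parts is used below. We quote only the basic geometric facts collected in \S\ref{section:preliminaries}, the existence of elliptic parametrices, and classical results on Riemann surfaces and their topology.

\subsection{A pairing of first integrals: from geodesics to holomorphic functions}

Gluing the same thin collar to both metrics leads to the following situation, see \S\ref{ssection:collar}.

\begin{definition}[Matched metrics]\label{definition:matched}
Two metrics of Anosov type on $\Sigma$ are \emph{matched} if:
\begin{enumerate}[label=(\roman*)]
\item they coincide near $\partial\Sigma$;
\item the two geodesics issued from any inward unit vector at $\partial\Sigma$ have the same length and, when this length is finite, they exit through the same vector and are homotopic with fixed endpoints.
\end{enumerate}
\end{definition}

A metric and the orientation make $\Sigma$ a bordered Riemann surface. Theorem \ref{theorem:main} will follow from the next statement by Croke's comparison of lengths and areas \cite{Croke}.

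\begin{theorem}\label{theorem:conformal}
Let $g_1,g_2$ be matched metrics on $\Sigma$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item There is a biholomorphism $\phi\colon(\Sigma,g_1)\to(\Sigma,g_2)$ equal to the identity near $\partial\Sigma$.
\item Every path $c$ with endpoints on $\partial\Sigma$ is homotopic to $\phi\circ c$ with fixed endpoints.
\end{enumerate}
\end{theorem}

Part (a) is due to Guillarmou \cite{Gui}, who needs only the scattering relation. His proof uses the microlocal theory of open hyperbolic systems \cite{DG}, a Liv\v sic theorem, and the injectivity of the X-ray transform on functions and $1$-forms. We prove (a) without these tools, from two observations.

First, suppose that a $g_1$-holomorphic function $f$ and a $g_2$-holomorphic $1$-form $\omega$ are the lowest Fourier modes of $L^2$ first integrals of the respective flows. The product of these is again a first integral, and its flux through the boundary is a multiple of $\int_{\partial\Sigma}f\omega$. Hence
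\begin{equation}\label{equation:moment}
\int_{\partial\Sigma}f\omega=0.
\end{equation}
If this holds for all $\omega$, then $f|_{\partial\Sigma}$ extends holomorphically for $g_2$. Second, since holomorphic functions form an algebra, it is enough to know \eqref{equation:moment} on subspaces of finite codimension. We therefore need only a Fredholm property, and this follows from elementary estimates on Jacobi fields.

Part (b) is the point at which the direct approach is abandoned in \cite[\S1.2]{EL}. The authors note that one obtains a conformal equivalence on every finite cover, but that its isotopy class remains unclear. We observe that, by the identity theorem, all these equivalences are lifts of $\phi$. The residual finiteness of free groups then gives (b).

Several ideas are borrowed. The plan of recovering holomorphic functions from first integrals built with the normal operator is that of \cite{PU}. For a single metric, fiberwise holomorphic first integrals and their products were used by Paternain, Salo and Uhlmann \cite{PSU14}; see also \cite{BMP}. In \cite{GLP} they are transported by a conjugacy, and finite covers serve to determine an isotopy class. The kernel of the normal operator is summed over the fundamental group in \cite{GMo}, in negative curvature. The recovery of a Riemann surface from its function algebra goes back to Bers \cite{Bers}, and was applied to inverse problems by Belishev \cite{Bel}. To our knowledge, the two observations above and the proof of (b) are new.

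\section{Preliminaries}\label{section:preliminaries}

\subsection{Geometric assumptions}

Let $g$ be of Anosov type. We write $S\Sigma$ for the unit tangent bundle, $\varphi_t$ for the geodesic flow, $X$ for its generator, and $\dd\mu=\dd\vol_g\,\dd v$ for the Liouville measure. The exit time of $z\in S\Sigma$ is $\ell(z)\in[0,\infty]$, and the trapped set consists of the orbits defined for all $t\in\R$. Hyperbolicity means that over this set there is a continuous invariant splitting $T(S\Sigma)=\R X\oplus E^s\oplus E^u$, with $E^s$ contracted exponentially in the future and $E^u$ in the past. In particular, only multiples of $X$ have a bounded orbit under $\dd\varphi_t$ there. We use three known facts.

\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} Two points of the universal cover $\widetilde\Sigma$ are joined by exactly one geodesic, and it minimizes length \cite[Lemma 2.2]{GM}. Polar coordinates are thus global on $\widetilde\Sigma$.
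\item\label{G2} The measure $\mu(\{\ell>t\})$ decays exponentially in $t$, so $\ell\in L^2(S\Sigma)$. This is the escape estimate of Bowen and Ruelle \cite{BR}, see \cite[\S2.4]{Gui}.
\item\label{G3} If $g$ is extended smoothly beyond $\partial\Sigma$, the closed $\eps$-neighborhood $\Sigma_\eps$ of $\Sigma$ is of Anosov type for small $\eps>0$ \cite[\S2.1 and Lemma 2.3]{Gui}.\footnote{This lemma is also the first step of the extension in \cite{EL}, and we use it as published. It implies that no trapped ray starting on $\partial\Sigma$ carries a non-zero bounded Jacobi field vanishing at its origin. The classical argument for this prolongs the ray backwards. A reader who does not accept it at boundary points should take ``no conjugate points'' to hold slightly beyond $\partial\Sigma$, here and in \cite{EL} alike, since every domain in a closed Anosov surface has that property.}
\end{enumerate}

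By \ref{G2}, almost every orbit runs from the boundary to the boundary. Hence Santal\'o's formula holds for $F\in L^1(S\Sigma)$:
\begin{equation}\label{equation:santalo}
\int_{S\Sigma}F\,\dd\mu=\int_{\partial_-S\Sigma}\int_0^{\ell(z)}F(\varphi_tz)\,\dd t\,\dd\mu_\partial(z).
\end{equation}
Here $\partial_-S\Sigma$ is the set of inward unit vectors at the boundary, and the measure $\mu_\partial$ depends only on the values of $g$ along $\partial\Sigma$.

\subsection{Lens data and a common collar}\label{ssection:collar}

\begin{lemma}\label{lemma:collar}
Let $g_1,g_2$ be of Anosov type with $d_{g_1}=d_{g_2}$. After pulling back $g_2$ by an element of $\Diff$, the two metrics extend to matched metrics on $\Sigma_\eps$ which coincide on $\Sigma_\eps\setminus\Sigma^\circ$.
\end{lemma}

\begin{proof}
For a strictly convex boundary, the distances between boundary points determine the Taylor series of the metric along $\partial\Sigma$ in boundary normal coordinates \cite[Theorem 2.1]{LSU}. By uniqueness of collars, an element of $\Diff$ identifies the normal coordinates of the two metrics. We may thus assume that $g_1-g_2$ vanishes to infinite order on $\partial\Sigma$.

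By the first variation formula, the derivatives of $d_g(x,y,c)$ in $x$ and $y$ give the initial and final vectors of the geodesic in $c$. So Definition \ref{definition:matched}(ii) holds on $\Sigma$, see \cite[Lemma 2.4]{GM}. Now extend both metrics by the same metric and apply \ref{G3}. Condition (ii) persists on $\Sigma_\eps$, because two geodesics issued from the same vector agree before they enter $\Sigma^\circ$ and after they leave it.
\end{proof}

\subsection{First integrals and Fourier modes}\label{ssection:fourier}

A \emph{first integral} is a complex function $w\in L^2(S\Sigma)$ such that $Xw=0$ over $\Sigma^\circ$ in the sense of distributions. By \eqref{equation:santalo}, this amounts to saying that $w$ is constant along orbits, after modification on a null set.

Choose a unit vector field on $\Sigma$, which is possible since $\partial\Sigma\neq\emptyset$, and let $\vartheta(x,v)\in\R/2\pi\Z$ be the angle from it to $v$. Then $X\vartheta(x,v)=\sigma_x(v)$ for a smooth real $1$-form $\sigma$, the connection form up to sign. Every $w\in L^2(S\Sigma)$ is an orthogonal sum $\sum_{k\in\Z}w_k$, where the mode $w_k$ of \emph{degree} $k$ is $e^{ik\vartheta}$ times a function on $\Sigma$.

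We write $\cO(g)$ and $\Omega(g)$ for the spaces of holomorphic functions and holomorphic $1$-forms which are smooth up to $\partial\Sigma$. Viewed as functions on $S\Sigma$, their elements have degree $0$ and $1$ respectively. One has $X=\eta_++\eta_-$, where the differential operators $\eta_\pm$ shift the degree by $\pm1$. On functions and $(1,0)$-forms, $\eta_-$ is the $\bar\partial$ operator, so it annihilates $\cO(g)$ and $\Omega(g)$. See \cite{GK} or \cite[Chapter 6]{PSU}.

\section{Prescription of a Fourier mode and application to first integrals}

In this section $g$ is a single metric of Anosov type, and $\kappa$ is its Gauss curvature.

\subsection{Jacobi fields}

\begin{lemma}\label{lemma:jacobi}
There is $C>0$ such that, along every unit speed geodesic $[0,T]\to\Sigma$ with $T\geq1$, every real $a\in C^2([0,T])$ satisfies
\begin{equation}\label{equation:apriori}
\|a\|_\infty+\|a'\|_\infty\leq C\big(\|a''+\kappa a\|_\infty+|a(0)|+|a(T)|\big),
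\end{equation}
and the solution of $j''+\kappa j=0$, $j(0)=0$, $j'(0)=1$ satisfies
\begin{equation}\label{equation:growth}
1+\|j\|_\infty+\|j'\|_\infty+\int_0^Tj\,\dd t\leq Cj(T).
\end{equation}
\end{lemma}

\begin{proof}
Since $\|a'\|_\infty\leq2\|a\|_\infty+\|a''\|_\infty$, it suffices to bound $\|a\|_\infty$ in \eqref{equation:apriori}. If this is impossible, there are geodesics and functions $a_n$ with $\|a_n\|_\infty=1$ for which the right-hand bracket tends to $0$. Move the origin of time to a maximum of $|a_n|$. The $a_n$ are bounded in $C^2$, so along a subsequence we obtain a geodesic defined on a closed interval $I$, and a bounded solution $a\not\equiv0$ of $a''+\kappa a=0$ which vanishes at the finite endpoints of $I$. The derivative $a'$ is bounded too.

If $I$ is compact, its endpoints are conjugate. If $I=\R$, the normal Jacobi field $a$ gives a bounded orbit of $\dd\varphi_t$ transverse to $X$ over the trapped set. Both cases are excluded. We may therefore assume that $I=[0,\infty)$, with $a(0)=0$ and $a>0$ on $(0,\infty)$. By \ref{G3} the geodesic extends to some $[-\delta,\infty)$ without conjugate points, so the Jacobi equation has a solution $b$ which is positive on $[0,\infty)$. Then $(b/a)'=-b(0)a'(0)/a^2$ is bounded above by a negative constant, which contradicts $b/a>0$. This proves \eqref{equation:apriori}.

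Taking $a=j$ bounds the first three terms of \eqref{equation:growth}, as $j'(0)=1$. For the last one, solve $a''+\kappa a=1$ with $a(0)=a(T)=0$. Integration by parts and \eqref{equation:apriori} give $\int_0^Tj\,\dd t=j(T)a'(T)\leq Cj(T)$.
\end{proof}

For $x,y\in\widetilde\Sigma$, let $r(x,y)$ be the length of the geodesic $[x,y]$, and set
\[
J(x,y):=j(r(x,y)),\qquad\alpha(x,y):=\int_{[x,y]}\sigma,
\]
where $j$ is computed along $[x,y]$. The function $\alpha$ is antisymmetric, and $J$ is symmetric because Wronskians are constant. Both $\alpha$ and $J/r$, the Jacobian of the exponential map, are smooth on $\widetilde\Sigma\times\widetilde\Sigma$. On the diagonal they equal $0$ and $1$.

\begin{lemma}\label{lemma:distortion}
The gradients of $\alpha$ and $\log J$ are bounded on $\{r\geq1\}$. Moreover, for every compact $D\subset\widetilde\Sigma$,
\begin{equation}\label{equation:sum}
\sum_{\tau\in\pi_1(\Sigma)}\ \sup_{D\times\tau D}\frac rJ<\infty,\qquad\text{and}\qquad\sup_{x\in\Sigma}\int_{S_x\Sigma}\ell(x,v)^2\,\dd v<\infty.
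\end{equation}
\end{lemma}

\begin{proof}
By symmetry, it is enough to differentiate in $y$. In polar coordinates $y=(t,\theta)$ centered at $x$, the metric is $\dd t^2+j^2\dd\theta^2$ and $J=j$. Let $t\geq1$. The radial derivatives $\partial_t\alpha=\sigma(\partial_t)$ and $j'/j$ are bounded, the latter by \eqref{equation:growth}. It remains to see that the $\theta$-derivatives are $O(j)$.

Stokes' formula on a thin sector gives $|\partial_\theta\alpha|\leq C(j+\int_0^tj)\leq Cj$. Next, $k:=\partial_\theta j$ solves $k''+\kappa k=-(\partial_\theta\kappa)j$ with $k(0)=k'(0)=0$, and $|\partial_\theta\kappa|\leq Cj$. By \eqref{equation:growth},
\[
\big|(k/j)'(t)\big|=\frac1{j(t)^2}\Big|\int_0^t(\partial_\theta\kappa)j^2\Big|\leq\frac C{j(t)^2}\int_0^tj^3\leq Cj(t).
\]
Since $k/j$ is uniformly bounded at $t=1$, we get $|\partial_\theta\log j|=|k/j|\leq C+C\int_1^tj\leq Cj$.

For \eqref{equation:sum}, enlarge $D$ so that its translates cover $\widetilde\Sigma$. They do so with bounded multiplicity. In polar coordinates,
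\begin{equation}\label{equation:polar}
\int_{\widetilde\Sigma}\frac{r(x,y)}{J(x,y)}\,\dd\vol(y)=\frac12\int_{S_x\Sigma}\ell(x,v)^2\,\dd v,
\end{equation}
so $r/J$ is integrable on $D\times\widetilde\Sigma$ by \ref{G2}. For all but finitely many $\tau$, the distance from $D$ to $\tau D$ exceeds $1+2\operatorname{diam}D$. For these $\tau$, the gradient bound shows that $r/J$ varies on $D\times\tau D$ by at most a factor independent of $\tau$. Its supremum there is thus at most a constant times its integral, and the series converges. The left side of \eqref{equation:polar} is then bounded for $x\in D$, which is the second claim.
\end{proof}

\subsection{Prescription of a Fourier mode}

\begin{proposition}\label{proposition:prescription}
Let $m\in\Z$. For all $f$ in a subspace of finite codimension of $H^1(\Sigma)$, there is a first integral $w$ with $w_m=fe^{im\vartheta}$.
\end{proposition}

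\begin{proof}
We work on $M:=\Sigma_\eps$, to which Lemma \ref{lemma:distortion} applies by \ref{G3}. For $h\in L^2(M)$, let
\[
w^h(x,v):=\pi\int_{-\ell(x,-v)}^{\ell(x,v)}(he^{im\vartheta})(\varphi_t(x,v))\,\dd t.
\]
This function is constant along orbits. By Cauchy--Schwarz on each orbit, \eqref{equation:santalo} and \eqref{equation:sum},
\[
\|w^h\|_{L^2(SM)}^2\leq\pi^2\int_{SM}\big(\ell(x,v)+\ell(x,-v)\big)^2|h(x)|^2\,\dd\mu\leq C\|h\|_{L^2(M)}^2,
\]
so $w^h$ is a first integral. The substitution $(v,t)\mapsto(-v,-t)$ shows that positive and negative times contribute equally to its $m$-th mode. As $X\vartheta=\sigma$, polar coordinates give $(w^h)_m=e^{im\vartheta}Nh$, where
\[
Nh(x):=\int_{\widetilde M}\frac{e^{im\alpha(x,y)}}{J(x,y)}\,h(y)\,\dd\vol(y).
\]
Take a smooth $\beta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Split $N=N_0+R$ by inserting $\beta(r)$ and $1-\beta(r)$ in the integral. The kernels of $N_0$ and $R$ on $M\times M$ are obtained by summing over the lifts of $y$.

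For $R$, Lemma \ref{lemma:distortion} bounds each term and its gradient by $Cr/J$, so the sum converges in $C^1$ by \eqref{equation:sum}. Hence $R\colon L^2(M)\to H^1(M)$ is compact.

For $N_0$ the sum is finite. The kernel is smooth off the diagonal, and near it equals $b/r$ plus a smooth function, with $b$ smooth and $b(x,x)=1$. Since the Fourier transform of $|z|^{-1}$ on $\R^2$ is $2\pi|\xi|^{-1}$, such a kernel defines an elliptic pseudodifferential operator of order $-1$ on $M^\circ$. This is the same local computation as for simple surfaces \cite[Chapter 8]{PSU}.

Let $Q$ be a properly supported parametrix of $N_0$. Let $E\colon H^1(\Sigma)\to H^1(M)$ be a bounded extension operator, with supports in a fixed compact subset of $M^\circ$. Then $QE\colon H^1(\Sigma)\to L^2(M)$ is bounded, and
\[
f\longmapsto(NQEf)|_\Sigma=f+\big((N_0Q-1)Ef+RQEf\big)|_\Sigma
\]
is the identity plus a compact operator on $H^1(\Sigma)$. Its range has finite codimension. An element of the range has the form $(Nh)|_\Sigma$, and $w^h|_{S\Sigma}$ is the required first integral.
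\end{proof}

\begin{corollary}\label{corollary:holomorphic}
There are subspaces $\cO'(g)\subset\cO(g)$ and $\Omega'(g)\subset\Omega(g)$ of finite codimension with the following property. For each $u$ in $\cO'(g)$ or $\Omega'(g)$, there is a first integral equal to $u$ plus modes of higher degree.
\end{corollary}

\begin{proof}
Apply Proposition \ref{proposition:prescription} with $m=0$ or $m=1$. If $w$ is a first integral whose mode $w_m=u$ is holomorphic, put $w^+:=\sum_{k\geq0}w_{m+2k}\in L^2(S\Sigma)$. Then
\[
Xw^+=\eta_-u+\sum_{k\geq0}(Xw)_{m+2k+1}=0.\qedhere
\]
\end{proof}

\section{Proof of main results}

\subsection{The conformal structure}

Let $g_1,g_2$ be matched. Fix a collar $U$ of $\partial\Sigma$, of constant width, on which $g_1=g_2$ and in which the curves parallel to $\partial\Sigma$ are strictly convex.

\begin{lemma}\label{lemma:pairing}
If $f\in\cO'(g_1)$ and $\omega\in\Omega'(g_2)$, then $\int_{\partial\Sigma}f\omega=0$.
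\end{lemma}

\begin{proof}
Define a map $\Phi$ between full measure subsets of the two unit tangent bundles by
\[
\Phi(\varphi^{g_1}_tz):=\varphi^{g_2}_tz,\qquad z\in\partial_-S\Sigma,\quad0\leq t\leq\ell(z)<\infty.
\]
It sends orbits to orbits, and preserves the Liouville measures by \eqref{equation:santalo}. By convexity, the distance to $\partial\Sigma$ has no interior local minimum along a geodesic in $U$. So a geodesic of finite length through a point of $U$ stays in $U$ up to at least one of its two ends. Since the lengths and the exit vectors agree, $\Phi$ is the identity over $U$.

Let $w^1=f+\cdots$ and $w^2=\omega+\cdots$ be the first integrals of $g_1$ and $g_2$ given by Corollary \ref{corollary:holomorphic}. The function $W:=w^1\cdot(w^2\circ\Phi)$ is integrable and constant along $g_1$-orbits. Over $U$ it equals $w^1w^2$, which on almost every fiber is $f\omega$ plus modes of degree at least $2$.

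Take a smooth function $\chi$ on $\Sigma$, supported in $U$ and equal to $1$ near $\partial\Sigma$. It has the same value at both ends of each geodesic, so $\int W\,X\chi\,\dd\mu=0$ by \eqref{equation:santalo}. Now $X\chi=\partial\chi(v)+\bar\partial\chi(v)$, and these terms have degrees $1$ and $-1$. Only $f\,\omega(v)\,\bar\partial\chi(v)$ survives integration in the fibers. In isothermal coordinates one sees that $2i\,\omega(v)\,\bar\partial\chi(v)\,\dd\vol=\dd\chi\wedge\omega$. As $f\omega$ is closed on $U$, we obtain
\[
0=\int_{S\Sigma}W\,X\chi\,\dd\mu=\frac\pi i\int_U\dd\chi\wedge f\omega=\frac\pi i\int_{\partial\Sigma}f\omega.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:algebra}
For every $f\in\cO(g_1)$ there is a unique $Tf\in\cO(g_2)$ equal to $f$ on $U$. The map $T\colon\cO(g_1)\to\cO(g_2)$ is an isomorphism of algebras.
\end{lemma}

\begin{proof}
Let $B$ be the space of $f\in\cO'(g_1)$ which satisfy \eqref{equation:moment} for all $\omega\in\Omega(g_2)$. By Lemma \ref{lemma:pairing}, this only has to be tested on a finite-dimensional complement of $\Omega'(g_2)$. So $B$ has finite codimension in $\cO(g_1)$.

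For $f\in B$, let $u$ be the $g_2$-harmonic function with the same boundary values. In the complex structure of $g_2$, the form $\partial\bar u=\overline{\bar\partial u}$ is holomorphic, so
\[
0=\int_{\partial\Sigma}u\,\partial\bar u=\int_\Sigma\bar\partial u\wedge\overline{\bar\partial u}.
\]
Hence $\bar\partial u=0$. The function $u-f$ is holomorphic on $U$ and vanishes on $\partial\Sigma$, so it vanishes on $U$. Thus $Tf:=u$ exists for $f\in B$.

Now let $f\in\cO(g_1)$ be any non-constant function. The linear map $q\mapsto(q(f),fq(f))$ sends polynomials to the finite-dimensional space $(\cO(g_1)/B)^2$. There is therefore a non-constant polynomial $q$ such that $q(f)$ and $fq(f)$ lie in $B$. The function
\[
u:=T(fq(f))\,/\,T(q(f))
\]
is meromorphic on $(\Sigma^\circ,g_2)$ and equals $f$ on $U$. The identity $q(u)=T(q(f))$ holds on $U$, hence everywhere. Its right side has no poles, so $u$ has none, and $Tf:=u$ exists.

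Uniqueness follows from the identity theorem and shows that $T$ is a homomorphism. Exchanging the two metrics gives its inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:conformal}(a)]
We recall the classical argument that $T$ comes from a map of surfaces. View $(\Sigma,g_i)$ as a compact domain in a non-compact Riemann surface. By the Weierstrass theorem \cite[Theorem 26.5]{Forster}, for each $x\in\Sigma$ there is a holomorphic function $\zeta_x$ on that surface whose only zero is a simple zero at $x$. In particular, $\cO(g_i)$ separates points and provides local coordinates.

Every unital $\C$-algebra homomorphism $\lambda\colon\cO(g_i)\to\C$ is an evaluation. Indeed, take a non-constant holomorphic $f$ on the larger surface, and subtract a constant so that $\lambda(f)=0$. On $\Sigma$, $f$ is a unit of $\cO(g_i)$ times finitely many functions $\zeta_x$. So $\lambda(\zeta_x)=0$ for some $x\in\Sigma$. For any $h\in\cO(g_i)$, the quotient $(h-h(x))/\zeta_x$ lies in $\cO(g_i)$; when $x\in\partial\Sigma$, it is smooth because the Taylor series of $h$ at $x$ is a power series in $\zeta_x$. Hence $\lambda(h)=h(x)$.

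Consequently there is a bijection $\phi$ of $\Sigma$ with $(Tf)\circ\phi=f$ for all $f\in\cO(g_1)$. Since $\cO(g_2)$ separates the points of the compact space $\Sigma$, the map $\phi$ is continuous, and it is the identity on $U$. Choosing $Tf$ to be a local coordinate at $\phi(x)$ shows that $\phi$ is holomorphic near $x$. The same applies to $\phi^{-1}$.
\end{proof}

\subsection{Mapping class of the biholomorphism}

\begin{proof}[Proof of Theorem \ref{theorem:conformal}(b)]
Let $p\colon\widehat\Sigma\to\Sigma$ be a finite connected cover. The metrics $p^*g_1$ and $p^*g_2$ are of Anosov type. They are matched, because homotopic paths lift to homotopic paths with the same endpoints. Let $\widehat\phi$ be the biholomorphism given by part (a) on $\widehat\Sigma$. The holomorphic maps
\[
p\circ\widehat\phi,\ \ \phi\circ p\ \colon\ (\widehat\Sigma,p^*g_1)\longrightarrow(\Sigma,g_2)
\]
both equal $p$ near the boundary, so they coincide.

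Let $\widehat c$ be any lift of $c$. Then $\widehat\phi\circ\widehat c$ is a lift of $\phi\circ c$, and it has the same endpoints as $\widehat c$. Thus every lift of the loop $c\cdot(\phi\circ c)^{-1}$ to every finite cover is closed. In other words, this loop lies in every finite index subgroup of $\pi_1(\Sigma,c(0))$. This group is free, hence residually finite, so the loop is trivial.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Apply Lemma \ref{lemma:collar}, and then Theorem \ref{theorem:conformal} on $\Sigma_\eps$. By the identity theorem, $\phi$ is the identity on the whole collar $\Sigma_\eps\setminus\Sigma^\circ$. It therefore restricts to a diffeomorphism of $\Sigma$ fixing $\partial\Sigma$, and $\phi^*g_2=\rho^2g_1$ for a smooth $\rho>0$. Prolonging paths across the collar shows that this restriction preserves the homotopy class of every path in $\Sigma$ with endpoints on $\partial\Sigma$.

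Finitely many such paths cut $\Sigma$ into a disk, and $\pi_2(\Sigma)=0$. So $\phi$ is homotopic to the identity relative to $\partial\Sigma$. For diffeomorphisms of a compact oriented surface, homotopy relative to the boundary implies smooth isotopy relative to the boundary, see \cite{Epstein} and \cite[\S1.4 and \S2.1]{FM}. Thus $\phi\in\Diff$.

It remains to show that $\rho=1$, for which we follow \cite{Croke} and \cite[Lemma 2.5]{GM}. Let $\gamma$ be a $g_1$-geodesic joining $x,y\in\partial\Sigma$ in the class $c$. The path $\phi\circ\gamma$ lies in the same class, so by \ref{G1},
\[
\int_\gamma\rho\,\dd t=\operatorname{length}_{g_2}(\phi\circ\gamma)\geq d_{g_2}(x,y,c)=d_{g_1}(x,y,c)=\int_\gamma\dd t.
\]
By \eqref{equation:santalo}, it follows that $\int_\Sigma\rho\,\dd\vol_{g_1}\geq\vol_{g_1}(\Sigma)$. The two metrics have the same exit times on $\partial_-S\Sigma$, so \eqref{equation:santalo} with $F=1$ gives $\int_\Sigma\rho^2\,\dd\vol_{g_1}=\vol_{g_2}(\Sigma)=\vol_{g_1}(\Sigma)$. Therefore $\int_\Sigma(\rho-1)^2\,\dd\vol_{g_1}\leq0$, and $\phi^*g_2=g_1$.
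\end{proof}

\end{document}
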